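\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false,linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dlog}{dlog}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\maxzero}[1]{[#1]_{+}}

\begin{document}
\title[The determinant formula for Y-seed mutations]
{A short proof of the determinant formula for Jacobian matrices of Y-seed mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
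We give a short proof of Mizuno's determinant formula, which relates the Jacobian matrix of a cluster transformation to the Neumann-Zagier matrices of a mutation sequence. Each mutation enters the formula through one vector, and both sides are affine in that vector. We may therefore take every such vector to be zero or a standard basis vector. Both sides are then $0$ if a certain directed graph has a cycle, and $1$ if it does not.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\emph{Y-seed mutations} govern the coefficients of the cluster algebras of Fomin and Zelevinsky~\cite{FZ1,FZ4}. Composing them gives a rational map, called a \emph{cluster transformation}. Mizuno~\cite{Mizuno} expressed a special value of the characteristic polynomial of its logarithmic Jacobian matrix through two integer matrices read off from the mutations. Ishibashi and Terashima~\cite{IT} have recently applied this formula to the integrality of indices of mutation loops. In this paper we prove the formula in full generality, using little more than the multilinearity of the determinant.

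A \emph{mutation sequence} $\gamma=(B,m,\sigma)$ consists of an $n\times n$ skew-symmetrizable integer matrix $B$, indices $m_1,\dots,m_T\in\{1,\dots,n\}$, and permutations $\sigma_1,\dots,\sigma_T$ of $\{1,\dots,n\}$. Starting from $(B(0),Y(0))=(B,y)$, where $y=(y_1,\dots,y_n)$ are independent variables, it produces Y-seeds
\begin{align}\label{eq: transitions}
(B(0),Y(0)) \xrightarrow{\sigma_1\circ\mu_{m_1}} (B(1),Y(1))
\xrightarrow{\sigma_2\circ\mu_{m_2}} \cdots
\xrightarrow{\sigma_T\circ\mu_{m_T}} (B(T),Y(T)).
\end{align}
Its cluster transformation is $y\mapsto Y(T)$, with logarithmic Jacobian matrix
\begin{align}\label{eq: K}
K_\gamma(y)=\left(\frac{y_j}{Y_i(T)}\,
\frac{\partial Y_i(T)}{\partial y_j}\right)_{1\le i,j\le n}.
\end{align}

The combinatorics of $\gamma$ is recorded by the \emph{mutation network} of Terashima and Yamazaki~\cite{TY}. Counting its edges gives the \emph{Neumann-Zagier matrices} $A_+$ and $A_-$ of~\cite{Mizuno}. They have size $T\times T$ when $\gamma$ is \emph{fully mutated}, which informally means that no index escapes mutation when $m$ and $\sigma$ are repeated periodically. Section~\ref{section: networks} contains the definitions. Put
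\begin{align}\label{eq: z}
z_{t,+}=\frac{Y_{m_t}(t-1)}{1+Y_{m_t}(t-1)},\qquad
z_{t,-}=\frac{1}{1+Y_{m_t}(t-1)},
\end{align}
and $Z_\pm(y)=\diag(z_{1,\pm},\dots,z_{T,\pm})$. Mizuno's formula \cite[Theorem 1.1]{Mizuno} reads as follows.

\begin{theorem}[Theorem \ref{theorem: main}]\label{theorem: intro}
Every fully mutated mutation sequence $\gamma$ satisfies
\begin{align*}
\det(I_n-K_\gamma(y))=\det(A_+Z_-(y)+A_-Z_+(y)).
\end{align*}
\end{theorem}

The two determinants have different sizes, and the proof in~\cite{Mizuno} connects them through a third one, of size $nT$. It arranges the Jacobian matrices of the steps in a cyclic block matrix, multiplies by the inverse of a unipotent block matrix, and locates $A_\pm$ inside the resulting products. Yoon~\cite{Yoon} proved an analogous identity in Ptolemy coordinates for once-punctured torus bundles, and Dunfield, Garoufalidis and Yoon~\cite{DGY} did so for layered triangulations of fibered $3$-manifolds. They too use an enlarged matrix, whose rows come from the Ptolemy equations and the identifications of edges.

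We need no enlarged matrix, no inverse and no elimination, because we do not transform one determinant into the other. The logarithmic Jacobian matrix of the $t$-th step is a permutation matrix with one column replaced by a vector $c_t$. If we let these vectors be arbitrary, both sides of the formula become affine functions of each $c_t$. So it suffices to compare them when every $c_t$ is zero or a standard basis vector. In that case each side is $0$ or $1$, according to whether or not one and the same directed graph has a cycle (Proposition~\ref{proposition: identity}).

Two ideas in this argument come from elsewhere. Reducing by linearity to graphs in which at most one arrow leaves each vertex is a known way to prove the matrix-tree theorem; see, for instance, \cite[Section 5.14.7]{Grinberg}. Computing a determinant from the first returns to a set that meets every cycle is the ``rome'' method of Block, Guckenheimer, Misiurewicz and Young~\cite{BGMY}. Their theorem would also yield Proposition~\ref{proposition: identity}, but after the reduction only a trivial case of it remains, and we check that case directly. The preparatory Lemmas~\ref{lemma: walks} and~\ref{lemma: derivative} are versions of \cite[Lemma 3.7 and Proposition 4.1]{Mizuno}, and we prove both. The proof of Theorem~\ref{theorem: intro} thus relies on no cited result.

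As an application, we show in Section~\ref{section: other} that other choices of the vectors $c_t$ give the corresponding formulas for the $C$-matrix and for the whole characteristic polynomial of $K_\gamma(y)$.

\section{Y-seed mutations}\label{section: mutations}
Our conventions are those of~\cite{FZ4,Mizuno}, and we write $\maxzero{a}=\max(a,0)$. An integer matrix $B$ is \emph{skew-symmetrizable} if $DB$ is skew-symmetric for some diagonal matrix $D$ with positive integer diagonal entries. In particular $B_{kk}=0$ for all $k$. A \emph{Y-seed} $(B,Y)$ consists of such an $n\times n$ matrix and an $n$-tuple $Y$ of nonzero subtraction-free rational functions in $\Q(y)=\Q(y_1,\dots,y_n)$.

\begin{definition}
The \emph{mutation} of $(B,Y)$ at $k$ is the Y-seed $\mu_k(B,Y)=(\widetilde B,\widetilde Y)$ with
\begin{align*}
\widetilde B_{ij}&=
\begin{cases}
-B_{ij}&\text{if $k\in\{i,j\}$},\\
B_{ij}+\maxzero{B_{ik}}\maxzero{B_{kj}}-\maxzero{-B_{ik}}\maxzero{-B_{kj}}&\text{otherwise},
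\end{cases}\\
\widetilde Y_i&=
\begin{cases}
Y_k^{-1}&\text{if $i=k$},\\
Y_i\,(1+Y_k^{-1})^{-\maxzero{B_{ki}}}(1+Y_k)^{\maxzero{-B_{ki}}}&\text{otherwise}.
\end{cases}
\end{align*}
A permutation $\pi$ relabels a Y-seed by $\pi(B)_{\pi(i)\pi(j)}=B_{ij}$ and $\pi(Y)_{\pi(i)}=Y_i$.
\end{definition}

From now on we fix a mutation sequence $\gamma$ and abbreviate $b_{ti}=B_{m_t,i}(t-1)$. In terms of \eqref{eq: z}, the $t$-th step of \eqref{eq: transitions} is
\begin{align}\label{eq: step}
Y_{\sigma_t(i)}(t)=
\begin{cases}
Y_{m_t}(t-1)^{-1}&\text{if $i=m_t$},\\
Y_i(t-1)\,z_{t,+}^{\maxzero{b_{ti}}}\,z_{t,-}^{-\maxzero{-b_{ti}}}&\text{if $i\ne m_t$}.
\end{cases}
\end{align}

\section{Mutation networks}\label{section: networks}
\subsection{Neumann-Zagier matrices}
Let $G$ be the directed graph with vertex set $\{1,\dots,n\}\times\Z/T\Z$ and arrows
\begin{align*}
(i,t-1)\longrightarrow(\sigma_t(i),t)\qquad(1\le t\le T,\ i\ne m_t).
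\end{align*}
We call the second coordinate of a vertex its \emph{time}, and we call the vertices $p_t=(m_t,t-1)$ the \emph{mutation points}. Let $\mathcal E$ be the set of connected components of $G$, and write $\one_e$ for the indicator function of $e\in\mathcal E$.

The mutation network of $\gamma$ has a black vertex for each $e\in\mathcal E$ and a square vertex for each $t=1,\dots,T$. One broken edge joins $t$ to the component of $p_t$, and another joins it to the component of $(\sigma_t(m_t),t)$. For each $i\neq m_t$, there are $\maxzero{b_{ti}}$ arrows from $t$ to the component of $(i,t-1)$, and $\maxzero{-b_{ti}}$ arrows in the opposite direction. Subtracting the number of arrows of either kind from the number of broken edges gives the following matrices, which are all that we use of the network.

\begin{definition}[{\cite[Section 3.2]{Mizuno}}]
The \emph{Neumann-Zagier matrices} of $\gamma$ are the $\mathcal E\times T$ matrices $A_\pm=(a^\pm_{et})$ with entries
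\begin{align}\label{eq: NZ}
a_{et}^\pm=\one_e(p_t)+\one_e(\sigma_t(m_t),t)
-\sum_{i\ne m_t}\maxzero{\pm b_{ti}}\,\one_e(i,t-1).
\end{align}
\end{definition}

\subsection{Fully mutated mutation sequences}
The sequence $\gamma$ is \emph{fully mutated} if every component of $G$ contains a mutation point. We assume this for the rest of the paper.

In a directed graph in which at most one arrow leaves each vertex, the \emph{walk} from a vertex is obtained by following arrows for as long as possible. This applies to $G$: no arrow leaves a mutation point, and exactly one leaves every other vertex. By a \emph{cycle} we mean a directed cycle, possibly of length one.

\begin{lemma}\label{lemma: walks}
Let $e_s$ be the component of $p_s$. The walk from any vertex of $e_s$ ends at $p_s$. Consequently $e_1,\dots,e_T$ are distinct, and $G$ has no cycle.
\end{lemma}
\begin{proof}
The walk from the tail of an arrow ends at $p_s$ if and only if the walk from its head does. The walk from $p_s$ ends at $p_s$, so the same holds throughout $e_s$. Hence the $e_s$ are distinct. They cover $G$ because $\gamma$ is fully mutated, so every walk ends.
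\end{proof}

As in~\cite{Mizuno}, we regard $A_\pm$ as $T\times T$ matrices whose $s$-th row corresponds to $e_s$.

\subsection{A determinant identity with arbitrary columns}
Let $\F$ be a field, and let $u_1,\dots,u_n$ be the standard basis of $\F^n$. Given vectors $c=(c_1,\dots,c_T)$ in $\F^n$, define $n\times n$ matrices $M_1,\dots,M_T$ by
\begin{align}\label{eq: Mt}
M_tu_i=
\begin{cases}
c_t&\text{if $i=m_t$},\\
u_{\sigma_t(i)}&\text{if $i\ne m_t$},
\end{cases}
\end{align}
and define an $n\times n$ matrix $M(c)$ and a $T\times T$ matrix $W(c)$ by
\begin{align*}
M(c)=M_T\cdots M_1,\qquad W(c)_{st}=\sum_{j=1}^n(c_t)_j\,\one_{e_s}(j,t).
\end{align*}

\begin{proposition}\label{proposition: identity}
For all $c$, we have $\det(I_n-M(c))=\det(I_T-W(c))$.
\end{proposition}
\begin{proof}
Both sides are affine in each $c_t$ when the other vectors are fixed. On the right, $c_t$ enters only the $t$-th column of $W(c)$, and does so linearly. On the left, $M(c)=M(c)|_{c_t=0}+Uc_tv$, where $U=M_T\cdots M_{t+1}$ and $v$ is the $m_t$-th row of $M_{t-1}\cdots M_1$. When we expand the determinant by multilinearity, every term that takes a multiple of $Uc_t$ in two columns vanishes, and what remains is affine in $c_t$. An affine function on $\F^n$ is determined by its values at $0,u_1,\dots,u_n$. Applying this to $c_1,\dots,c_T$ in turn, we may assume that
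\begin{align*}
c_t\in\{0,u_1,\dots,u_n\}\quad\text{for all $t$}.
\end{align*}

Add to $G$ an arrow $p_t\to(j,t)$ whenever $c_t=u_j$, and call the result $G_c$. At most one arrow leaves each vertex of $G_c$. For a set $S$ of vertices, let $R_S$ be the first return map on the vector space with basis $S$. It sends $q\in S$ to the next vertex of $S$ on the walk from $q$ in $G_c$, and to $0$ if there is none. Our two matrices are of this form.
\begin{enumerate}
\item $M(c)=R_S$ for $S=\{(1,0),\dots,(n,0)\}$. Indeed, $M_tu_i=u_j$ if $G_c$ has an arrow $(i,t-1)\to(j,t)$, and $M_tu_i=0$ if no arrow leaves $(i,t-1)$.
\item $W(c)=R_S$ for $S=\{p_1,\dots,p_T\}$. Indeed, if $c_t=0$, then no arrow leaves $p_t$. If $c_t=u_j$, then the walk from $p_t$ goes to $(j,t)$, and by Lemma~\ref{lemma: walks} it first returns to $S$ at the point $p_s$ for which $(j,t)\in e_s$.
\end{enumerate}
Both sets meet every cycle of $G_c$: the first because each arrow increases the time by one, and the second because $G$ has no cycle.

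Let $S$ be either set. If $G_c$ has no cycle, then every walk ends, so $R_S$ is nilpotent and $\det(I-R_S)=1$. If $G_c$ has a cycle, then $R_S$ permutes the vertices of $S$ on that cycle, so their sum is a nonzero fixed vector and $\det(I-R_S)=0$. In each case the value is the same for the two sets.
\end{proof}

\section{Jacobian matrix}\label{section: jacobian}
It remains to recognize the two matrices in Theorem~\ref{theorem: intro}. We take $\F=\Q(y)$ and
\begin{align}\label{eq: c}
c_t=-u_{\sigma_t(m_t)}+\sum_{i\ne m_t}w_{ti}\,u_{\sigma_t(i)},
\qquad
w_{ti}=\maxzero{b_{ti}}\,z_{t,-}+\maxzero{-b_{ti}}\,z_{t,+}.
\end{align}

\subsection{Logarithmic derivatives of mutations}
\begin{lemma}\label{lemma: derivative}
For the vectors \eqref{eq: c}, we have $K_\gamma(y)=M(c)$.
\end{lemma}
\begin{proof}
Write $\dlog f=df/f$. By \eqref{eq: z}, we have $\dlog z_{t,\pm}=\pm z_{t,\mp}\dlog Y_{m_t}(t-1)$. Hence \eqref{eq: step} gives
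\begin{align*}
\dlog Y_{\sigma_t(i)}(t)=
\begin{cases}
-\dlog Y_{m_t}(t-1)&\text{if $i=m_t$},\\
\dlog Y_i(t-1)+w_{ti}\dlog Y_{m_t}(t-1)&\text{if $i\ne m_t$}.
\end{cases}
\end{align*}
As an identity of column vectors, this says $\dlog Y(t)=M_t\dlog Y(t-1)$. So $\dlog Y(T)=M(c)\dlog y$, and by \eqref{eq: K} this equation characterizes $K_\gamma(y)$.
\end{proof}

\subsection{Proof of the determinant formula}
\begin{theorem}\label{theorem: main}
Every fully mutated mutation sequence $\gamma$ satisfies
\begin{align*}
\det(I_n-K_\gamma(y))=\det(A_+Z_-(y)+A_-Z_+(y)).
\end{align*}
\end{theorem}
\begin{proof}
We have $z_{t,+}+z_{t,-}=1$ and $\one_{e_s}(p_t)=\delta_{st}$. For $i\ne m_t$, the vertices $(i,t-1)$ and $(\sigma_t(i),t)$ lie in the same component of $G$. Therefore \eqref{eq: NZ} gives
\begin{equation}\label{eq: entries}
\begin{split}
a^+_{e_st}\,z_{t,-}+a^-_{e_st}\,z_{t,+}
&=\delta_{st}+\one_{e_s}(\sigma_t(m_t),t)-\sum_{i\ne m_t}w_{ti}\,\one_{e_s}(\sigma_t(i),t)\\
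&=\delta_{st}-W(c)_{st}.
\end{split}
\end{equation}
Thus $A_+Z_-(y)+A_-Z_+(y)=I_T-W(c)$, and the theorem follows from Lemma~\ref{lemma: derivative} and Proposition~\ref{proposition: identity}.
\end{proof}

\begin{example}
Take $n=T=2$, $m=(1,2)$ and $\sigma=(\id,\id)$, so that $e_s=\{(s,0),(s,1)\}$. For $c_1=\alpha u_1+\beta u_2$ and $c_2=\kappa u_1+\lambda u_2$, we find
\begin{align*}
M(c)=\begin{pmatrix}\alpha+\beta\kappa&\kappa\\ \beta\lambda&\lambda\end{pmatrix},\qquad
W(c)=\begin{pmatrix}\alpha&\kappa\\ \beta&\lambda\end{pmatrix}.
\end{align*}
Both sides of Proposition~\ref{proposition: identity} equal $(1-\alpha)(1-\lambda)-\beta\kappa$. If $B_{12}=-1$ and $B_{21}=1$, then \eqref{eq: c} gives $\alpha=\lambda=-1$, $\beta=z_{1,+}$ and $\kappa=z_{2,+}$. The common value becomes
\begin{align*}
4-\frac{y_1}{1+y_1}\cdot\frac{y_2(1+y_1)}{1+y_2+y_1y_2}
=\frac{4+4y_2+3y_1y_2}{1+y_2+y_1y_2},
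\end{align*}
in agreement with \cite[Example 4.5]{Mizuno}.
\end{example}

\section{Other specializations of the determinant identity}\label{section: other}
Proposition~\ref{proposition: identity} also gives two variants of Theorem~\ref{theorem: main}. Neither is used above, and we do not claim the statements as new.

\subsection{The formula for $C$-matrices}
Carry out the steps \eqref{eq: step} in the tropical semifield. That is, replace the addition in \eqref{eq: z} by $\prod_i y_i^{a_i}\oplus\prod_i y_i^{a'_i}=\prod_i y_i^{\min(a_i,a'_i)}$. Then $Y_j(t)$ is a Laurent monomial $\prod_i y_i^{C_{ij}(t)}$, whose exponents define the \emph{$C$-matrix} $C(t)$. By the sign-coherence theorem~\cite{GHKK}, each column of $C(t)$ is nonzero and has no two entries of opposite signs. Let $\varepsilon_t$ be the sign of the $m_t$-th column of $C(t-1)$, and let $A_{\boldsymbol\varepsilon}$ be the matrix that has the same $t$-th column as $A_{\varepsilon_t}$ for each $t$. The next identity is derived in \cite[Theorem 5.3]{Mizuno} as the limit $y\to0$ of Theorem~\ref{theorem: main}.

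\begin{corollary}
We have $\det(I_n-C(T))=\det A_{\boldsymbol\varepsilon}$.
\end{corollary}
\begin{proof}
Define $c$ as in \eqref{eq: c}, but with $w_{ti}=\maxzero{\varepsilon_tb_{ti}}$. The tropical sum $1\oplus Y_{m_t}(t-1)$ is $1$ if $\varepsilon_t=+$, and $Y_{m_t}(t-1)$ if $\varepsilon_t=-$. So the second line of \eqref{eq: step} becomes $Y_i(t-1)Y_{m_t}(t-1)^{w_{ti}}$. Comparing exponents gives $C(t)^\top=M_tC(t-1)^\top$, and hence $C(T)^\top=M(c)$. As in \eqref{eq: entries}, we have $A_{\boldsymbol\varepsilon}=I_T-W(c)$. Now apply Proposition~\ref{proposition: identity}.
\end{proof}

\subsection{The characteristic polynomial}
Let $x$ be a variable, and let $\ell(q)$ be the number of arrows on the walk from $q$ in $G$. Mizuno's \emph{graded Neumann-Zagier matrices} (see \cite[Section 2.4]{IT}) have entries
\begin{align*}
A_\pm(x)_{st}=\delta_{st}+x^{1+\ell(\sigma_t(m_t),t)}\,\one_{e_s}(\sigma_t(m_t),t)
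-\sum_{i\ne m_t}\maxzero{\pm b_{ti}}\,x^{\ell(i,t-1)}\,\one_{e_s}(i,t-1).
\end{align*}

\begin{corollary}
We have $\det(I_n-x^TK_\gamma(y))=\det(A_+(x)Z_-(y)+A_-(x)Z_+(y))$.
\end{corollary}
\begin{proof}
Take $c$ as in \eqref{eq: c}, and put $D_t=\diag(x^{\ell(1,t)},\dots,x^{\ell(n,t)})$ and $c'_t=xD_tc_t$. We have $\ell(p_t)=0$, and $\ell(i,t-1)=1+\ell(\sigma_t(i),t)$ for $i\ne m_t$. So replacing $c_t$ by $c'_t$ in \eqref{eq: Mt} turns $M_t$ into $xD_tM_tD_{t-1}^{-1}$. Since $D_T=D_0$, Lemma~\ref{lemma: derivative} gives $M(c')=x^TD_0K_\gamma(y)D_0^{-1}$. As in \eqref{eq: entries}, we have $A_+(x)Z_-(y)+A_-(x)Z_+(y)=I_T-W(c')$. Now apply Proposition~\ref{proposition: identity} over $\Q(x,y)$.
\end{proof}

\begin{thebibliography}{BGMY80}

\bibitem[BGMY80]{BGMY}
L.~Block, J.~Guckenheimer, M.~Misiurewicz, and L.-S.~Young, \emph{Periodic points and topological entropy of one-dimensional maps}, Global theory of dynamical systems, Lecture Notes in Math., vol.~819, Springer, Berlin, 1980, pp.~18--34.

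\bibitem[DGY23]{DGY}
N.~M. Dunfield, S.~Garoufalidis, and S.~Yoon, \emph{1-loop equals torsion for fibered 3-manifolds}, arXiv:2304.00469 (2023).

\bibitem[FZ02]{FZ1}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras. {I}. {F}oundations}, J. Amer. Math. Soc. \textbf{15} (2002), no.~2, 497--529.

\bibitem[FZ07]{FZ4}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras. {IV}. {C}oefficients}, Compos. Math. \textbf{143} (2007), no.~1, 112--164.

\bibitem[GHKK18]{GHKK}
M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), no.~2, 497--608.

\bibitem[Gri23]{Grinberg}
D.~Grinberg, \emph{An introduction to graph theory}, arXiv:2308.04512 (2023).

\bibitem[IT26]{IT}
T.~Ishibashi and Y.~Terashima, \emph{Index for a mutation loop}, arXiv:2610.18940 (2026).

\bibitem[Miz20]{Mizuno}
Y.~Mizuno, \emph{Jacobian matrices of {Y}-seed mutations}, Adv. in Appl. Math. \textbf{115} (2020), 101987, arXiv:1805.00044.

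\bibitem[TY14]{TY}
Y.~Terashima and M.~Yamazaki, \emph{$\mathcal{N}=2$ theories from cluster algebras}, PTEP \textbf{2014} (2014), no.~2, 023B01.

\bibitem[Yoo21]{Yoon}
S.~Yoon, \emph{The twisted 1-loop invariant and the {J}acobian of {P}tolemy coordinates}, arXiv:2110.11003 (2021).

\end{thebibliography}
\end{document}
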